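# A short proof of the half-Brownian edge limit for the KPZ fixed point under upper-tail conditioning

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu, Liu and Ying proved that the narrow-wedge KPZ fixed point, conditioned to be very high at one point, converges near the edge of the affected region to the KPZ fixed point with half-Brownian initial data. Their proof is an asymptotic analysis of multi-time contour integral series. We give a short proof by monotonicity that uses no multi-time formula. We also strengthen the convergence from finite-dimensional to locally uniform.

## 1. Introduction

Let $\mathcal L$ be the directed landscape. Let $B$ be an independent two-sided Brownian motion with $B(0)=0$ and $\operatorname{Var}B(y)=2|y|$. For $(x,t)$ in $\mathbb H=\mathbb R\times(0,\infty)$, put

$$
h_t(x)=\mathcal L(0,0;x,t),\qquad H_t(x)=\sup_{y\le 0}\{B(y)+\mathcal L(y,0;x,t)\}.
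$$

These are the KPZ fixed points with narrow-wedge and half-Brownian initial data. For $p=(x,t)$ we also write $h(p)$ and $H(p)$.

**Theorem 1.** *Conditionally on $h_1(0)\ge L$, the field*

$$
(x,t)\mapsto h_t(t\sqrt L+x)+tL+2x\sqrt L,\qquad (x,t)\in\mathbb H,
$$

*converges to $H$ as $L\to\infty$:*

*(a) in finite-dimensional distributions;*

*(b) in law, for the topology of uniform convergence on compact subsets of $\mathbb H$.*

### Previous work

Part (a) is the main theorem of Y. Liu, Z. Liu and H. Ying [LLY, Theorem 1.1]. To our knowledge theirs is the only proof. It starts from multi-time formulas for $h$ and $H$ and decomposes both series into residue terms. It then finds the asymptotics of each term, proves a uniform summable bound, and matches the two series. Coincident times are handled by a separate argument.

Earlier, Baik and Tripathi [BT] obtained the analogous one-point limit in exponential last passage percolation, also by contour integrals. The macroscopic conditional shape was found by Ganguly and Hegde [GH] at time $1$, and by Das and Tsai [DT] in space-time. Fluctuations near the conditioned geodesic were studied in [Liu, LW, GHZ1].

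### What is new

We give a new proof of (a), and we prove (b). The main new ingredient is the following exact inequality.

**Theorem 2.** *For all $x_0,u_0\in\mathbb R$ and every continuous $g:\mathbb R\to\mathbb R$,*

$$
\mathbb P\big(h_1\le g\mid h_1(x_0)>u_0\big)\ \ge\ \mathbb P\big(H_1\le g\mid H_1(x_0)>u_0\big).
$$

After a shear, Theorem 1 says that $h$ conditioned on $h_1(-a)>0$ converges to $H$ as $a\to\infty$. The proof has three steps.

1. **Upper bound at late times (Section 3).** The condition $H_1(-a)>0$ has probability tending to $1/2$, and in the limit it has no effect on $H$. So Theorem 2 bounds the conditioned field above by $H$ after time $1$.
2. **Lower bound at all times (Section 4).** At a small time, the conditioned profile dominates a long, nearly horizontal Brownian bridge. Harris's inequality carries this bound forward in time.
3. **The bounds meet (Section 5).** Any excess over $H$ at one point would produce an excess at a late time, which step 1 excludes.

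The results we quote are listed in Section 2. None of them concerns upper-tail conditioning.

Gibbs resampling combined with correlation inequalities was developed as a tool for upper tails in [GH]. Other correlation inequalities have been derived from the RSK correspondence; see [GHZ2]. Lemma 7 is a crude version of rigidity results in [Liu, LW, GHZ1], and we prove it directly.

## 2. Preliminaries

"Increasing" always means nondecreasing for the pointwise order. Brownian bridges have variance parameter $2$.

### Standard facts

**(F1) The landscape** [DOV, Definition 1.4, Theorem 1.5, Section 10]. The function $\mathcal L(x,s;y,t)$, $s<t$, is continuous, and it is the scaling limit in law of Brownian last passage percolation. Its restrictions to time intervals with disjoint interiors are independent, and

$$
\mathcal L(x,r;y,t)=\max_z\{\mathcal L(x,r;z,s)+\mathcal L(z,s;y,t)\},\qquad r<s<t. \tag{1}
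$$

Its law is invariant under translations and under the shear that replaces $\mathcal L(x,s;y,t)$ by

$$
\mathcal L(x+as,s;y+at,t)+2a(y-x)+a^2(t-s). \tag{2}
$$

There is a finite random $C$ such that, for all $u=(x,s;y,t)$,

$$
\Big|\mathcal L(u)+\frac{(x-y)^2}{t-s}\Big|\le C(t-s)^{1/3}\log^{4/3}\Big(\frac{2(\|u\|+2)}{t-s}\Big)\log^{2/3}(\|u\|+2). \tag{3}
$$

In particular $H$ is finite and continuous, and $H_T(x)=\sup_y\{H_t(y)+\mathcal L(y,t;x,T)\}$ for $t<T$.

**(F2) The Gibbs property** [DOV; CH, Theorem 3.1 and Lemma 2.5]. Let $r=t-s>0$. Both $y\mapsto\mathcal L(0,s;y,t)$ and $y\mapsto\mathcal L(y,s;0,t)$ have the law of $r^{1/3}h_1(r^{-2/3}y)$. The process $h_1(y)+y^2$ is stationary.

Each of these two profiles is the top curve of a strictly ordered ensemble of continuous curves with the following property. Given the lower curves and the top curve outside $(\sigma,b)$, the top curve on $[\sigma,b]$ is a Brownian bridge conditioned to stay above the second curve. Here $\sigma$ may be random, provided that $\{\sigma\le y\}$ is determined by the top curve on $(-\infty,y]$ for every $y$.

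**(F3) Tracy–Widom tails** [BBD; J; CQR]. The variable $h_1(0)$ has the GUE Tracy–Widom law. The variable $M=\sup_y h_1(y)$ has distribution function $F_{\rm GOE}(4^{1/3}x)$. Hence, for $x\ge1$,

$$
\mathbb P(h_1(0)>x)\ge c\,x^{-3/2}e^{-\frac43x^{3/2}},\qquad \mathbb P(M>x)\le Ce^{-\frac43x^{3/2}}.
$$

**(F4) TASEP at one time** [MQR, Section 3], with the limit expressed through $\mathcal L$ by [NQR]. Start TASEP with the sites $z\ge0$ empty and the sites $z<0$ occupied independently with probability $\rho$. Let $\zeta_t$ be its height function. Thus $\zeta_0(0)=0$, the increment $\zeta_t(z+1)-\zeta_t(z)$ is $1$ if $z$ is occupied and $-1$ otherwise, and local maxima flip to local minima at rate $1$. As $N\to\infty$,

$$
x\mapsto N^{-1}\big(\zeta_{2N^3}(\lfloor 2N^2x\rfloor)+N^3\big)
$$

converges in finite-dimensional distributions to $h_1$ if $\rho=1$, and to $H_1$ if $\rho=\frac12$.

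**(F5) Association.** A random vector or function is *associated* if any two bounded increasing Borel functions of it have nonnegative covariance. Conditioning it on an increasing event then raises the mean of every bounded increasing function.

Increasing functions of independent variables are associated (Harris's inequality), and association of vectors is preserved by limits in law [EPW]. A density $q$ on $\mathbb R^d$ with $q(x\vee y)q(x\wedge y)\ge q(x)q(y)$ is associated (the FKG inequality; see [KR]).

**(F6) Strassen's theorem** [Lig, Theorem II.2.4]. Let $X,X'$ take values in a compact metric space with a closed partial order. If $\mathbb E\phi(X)\le\mathbb E\phi(X')$ for all continuous increasing $\phi$, then there is a coupling with $X\le X'$.

### Removing the shift

Put $a=\sqrt L$. The field in Theorem 1 is the sheared landscape (2) evaluated at $(0,0;x,t)$. Its value at $(x,t)=(-a,1)$ is $h_1(0)-L$, which has no atoms. So it suffices to prove that **$h$ under $\mathbb P_a$ converges to $H$ as $a\to\infty$**, where

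$$
\mathbb P_a=\mathbb P(\,\cdot\mid U_a),\qquad U_a=\{h_1(-a)>0\}.
$$

By (F3), for $a\ge1$,

$$
\mathbb P(U_a)\ge c\,a^{-3}e^{-\frac43a^3}. \tag{4}
$$

### Conditioning raises the landscape

**Lemma 3.** *The directed landscape and the Brownian bridge are associated.*

*Proof.* Consider finitely many Brownian last passage values. If the jump times of paths are restricted to a finite grid, these values are increasing functions of independent Brownian increments. Refining the grid and then taking the scaling limit shows that the finite-dimensional marginals of $\mathcal L$ are associated. The same holds for the bridge, by its representation $(1-t)B(t/(1-t))$.

Association passes from the marginals to a random continuous function in the usual way. It suffices to treat indicators of increasing Borel sets. By inner regularity, it suffices to treat sets $\{f: f\ge g\text{ for some }g\in K\}$ with $K$ compact. Such a set is the decreasing intersection of the increasing cylinder sets $\{f:f\ge g\text{ on }D_n\text{ for some }g\in K\}$, where the finite sets $D_n$ increase to a dense set. ∎

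**Lemma 4.** *Let $s>0$, let $p_1,\dots,p_m$ have times greater than $s$, and let $\phi$ be bounded, Borel and increasing. If $\tilde{\mathcal L}$ is an independent copy of $\mathcal L$, then*

$$
\mathbb E_a\,\phi\big((h(p_i))_i\big)\ \ge\ \mathbb E_a\,\phi\Big(\big(\sup_y\{h_s(y)+\tilde{\mathcal L}(y,s;p_i)\}\big)_i\Big).
$$

*Proof.* Condition on the landscape up to time $s$. The landscape after time $s$ is independent of this information and is associated. By (1), both $\phi((h(p_i))_i)$ and $\mathbf 1_{U_a}$ are increasing functions of it; the second is constant if $s\ge1$. So their conditional covariance is nonnegative. Take expectations and divide by $\mathbb P(U_a)$. ∎

## 3. The upper bound

We first prove a discrete form of Theorem 2. Under $\mathbf P$, let $\omega_{ij}$, $i,j\ge1$, be independent exponential variables of rate $1$. Under $\mathbf P^*$, change the rate of the first column $(\omega_{1j})_{j\ge1}$ to $\frac12$. Define last passage times by $G=0$ on the axes and

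$$
G(i,j)=\omega_{ij}+\max\{G(i-1,j),G(i,j-1)\}.
$$

**Lemma 5.** *Let $v_0,\dots,v_m\in\mathbb Z_{\ge1}^2$ lie, in any order, on a down-right lattice path, and let $\tau>0$. Put $A=\{G(v_0)>\tau\}$ and $D=\{G(v_k)\le\tau\text{ for }1\le k\le m\}$. Then $\mathbf P(D\mid A)\ge\mathbf P^*(D\mid A)$.*

*Proof.* Take a down-right path $\gamma$ from $(0,n)$ to $(n,0)$ that contains all the $v_k$ and the site $(1,n)$. Let $\Lambda$ be the set of sites of $\mathbb Z_{\ge1}^2$ on or below $\gamma$. We change variables by the RSK correspondence in its classical local form (see [K, Pak, DY]), which we recall.

Attach to each site $(i,j)$ a sequence consisting of $i\wedge j$ real numbers followed by zeros. On the axes this is the zero sequence. Given the sequences $\kappa,\mu,\nu$ at $(i-1,j-1)$, $(i-1,j)$, $(i,j-1)$, define the sequence $\lambda=\lambda(i,j)$ by

$$
\lambda_1=(\mu_1\vee\nu_1)+\omega_{ij},\qquad \lambda_{k+1}=(\mu_{k+1}\vee\nu_{k+1})+(\mu_k\wedge\nu_k)-\kappa_k .
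$$

Then $\lambda_1(v)=G(v)$ for all $v$. Writing $|\cdot|$ for the sum of the entries, we also have

$$
\omega_{ij}=|\lambda|-|\mu|-|\nu|+|\kappa|. \tag{5}
$$

Write $\mu\prec\lambda$ if $\lambda_1\ge\mu_1\ge\lambda_2\ge\mu_2\ge\cdots$. The conditions $\kappa\prec\mu,\nu$ say that each $\kappa_k$ lies in $[\mu_{k+1}\vee\nu_{k+1},\,\mu_k\wedge\nu_k]$. The conditions $\mu,\nu\prec\lambda$ say that each $\lambda_{k+1}$ lies in that same interval and that $\lambda_1\ge\mu_1\vee\nu_1$. The rule translates $\omega_{ij}$ and reflects each interval. So, for fixed $\mu,\nu$, it is a volume-preserving bijection from $\{\omega_{ij}\ge0,\ \kappa\prec\mu,\nu\}$ onto $\{\lambda:\mu,\nu\prec\lambda\}$.

Add the sites of $\Lambda$ one at a time. It follows that $\omega\mapsto\boldsymbol\lambda=(\lambda(v))_{v\in\gamma}$ is a volume-preserving bijection from $[0,\infty)^\Lambda$ onto the cone

$$
\mathcal C=\{\boldsymbol\lambda:\ \lambda(v)\prec\lambda(v')\text{ whenever }v\le v'\text{ are neighbours on }\gamma\}.
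$$

When (5) is summed over $\Lambda$, the terms off $\gamma$ cancel or vanish. So $\sum_\Lambda\omega_{ij}=\ell(\boldsymbol\lambda)$ for a linear function $\ell$. Under $\mathbf P(\,\cdot\mid A)$, the density of $\boldsymbol\lambda$ is therefore proportional to $e^{-\ell}$ on $\mathcal C\cap\{\lambda_1(v_0)>\tau\}$, and zero elsewhere. This set is closed under coordinatewise maximum and minimum. By the FKG inequality, $\boldsymbol\lambda$ is associated under $\mathbf P(\,\cdot\mid A)$.

On the weights in $\Lambda$, the density $W=d\mathbf P^*/d\mathbf P$ equals $2^{-n}e^{G(1,n)/2}$. Since $(1,n)\in\gamma$, it is an increasing function of $\boldsymbol\lambda$, whereas $\mathbf 1_D$ is decreasing. Applying association to truncations of $W$ and using monotone convergence gives

$$
\mathbf P^*(D\mid A)=\frac{\mathbf E[W\mathbf 1_D\mid A]}{\mathbf E[W\mid A]}\le\mathbf P(D\mid A).\qquad∎
$$

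*Proof of Theorem 2.* We use the usual correspondence between TASEP and last passage percolation (see [CFP, Section 2.2.1]). In (F4), label the holes that start at $0,1,2,\dots$ by $i=1,2,3,\dots$. By Burke's theorem, hole $1$ jumps at the times of a Poisson process of rate $\rho$. So the times of the $j$th jump of hole $i$ have the joint law of $G(i,j)$ under $\mathbf P$ if $\rho=1$, and under $\mathbf P^*$ if $\rho=\frac12$. Under this identification,

$$
\{G(i,j)\le\tau\}=\{\zeta_\tau(i-j)\le-(i+j)\}.
$$

Take distinct $x_0,\dots,x_m$ and real $u_0,\dots,u_m$. Put $\tau=2N^3$ and choose $v_k=(i_k,j_k)$ with

$$
i_k-j_k=2N^2x_k+O(1),\qquad i_k+j_k=N^3-Nu_k+O(1).
$$

For large $N$ these sites lie on a down-right path. Lemma 5 and (F4) give

$$
\mathbb P\big(h_1(x_k)\le u_k,\ 1\le k\le m\mid h_1(x_0)>u_0\big)\ge\mathbb P\big(H_1(x_k)\le u_k,\ 1\le k\le m\mid H_1(x_0)>u_0\big).
$$

This holds first when the $u_k$ avoid a countable set, and then for all $u_k$ by right-continuity. Take $u_k=g(x_k)$ for $k\ge1$, and let $\{x_1,\dots,x_m\}$ increase to a dense set. ∎

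**Proposition 6.** *For $T>1$ and $\beta\in\mathbb R$,*

$$
\liminf_{a\to\infty}\mathbb P_a(h_T(0)\le\beta)\ge\mathbb P(H_T(0)\le\beta).
$$

*Proof.* The function $g=\beta-\mathcal L(\cdot,1;0,T)$ is independent of $(h_1,H_1)$. So Theorem 2 and (1) give

$$
\mathbb P_a(h_T(0)\le\beta)\ge\mathbb P\big(H_T(0)\le\beta\mid H_1(-a)>0\big). \tag{6}
$$

Next,

$$
\mathcal L(-a,0;-a,1)\le H_1(-a)-B(-a)\le\sup_{y\in\mathbb R}\{B(y)-B(-a)+\mathcal L(y,0;-a,1)\}.
$$

Both bounds are finite, with laws that do not depend on $a$. Thus $H_1(-a)-B(-a)$ is tight.

Fix $R>0$. The variable $B(-a)-B(-R)$ is Gaussian with variance tending to infinity. Hence the symmetric difference of $\{H_1(-a)>0\}$ and $\{B(-a)>B(-R)\}$ has probability tending to $0$. For $a>R$, the second event has probability $\frac12$ and is independent of $\mathcal G_R=\sigma(\mathcal L,B|_{[-R,0]})$.

As $R\to\infty$, the event $\{H_T(0)\le\beta\}$ is approximated in probability by events in $\mathcal G_R$. So the right side of (6) tends to $\mathbb P(H_T(0)\le\beta)$. ∎

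## 4. The lower bound

We first show that the conditioned profile at time $s$ has height at least $-o(a)$ somewhere near $-sa$.

**Lemma 7.** *Fix $s\in(0,1)$. With $\mathbb P_a$-probability tending to $1$, there is $z\in[-sa-1,-sa+1]$ with $h_s(z)\ge-a^{4/5}$.*

*Proof.* Put

$$
X(y)=h_s(y-sa)-2ay+sa^2,\qquad X'(y)=\mathcal L(y-sa,s;-a,1)+2ay+(1-s)a^2 .
$$

By (2) and (F2), under $\mathbb P$ these are independent copies of $h_s$ and $h_{1-s}$. By (1), $U_a=\{\max(X+X')>a^2\}$.

Let $\theta=a^{-1/4}$, and define $u_+,u_-,v\ge0$ by

$$
su_\pm^2=\Big(\sup_y\{X(y)\pm2\theta y\}-s\theta^2\Big)^+,\qquad (1-s)v^2=\big(\sup_y X'(y)\big)^+ .
$$

By the stationarity and scaling in (F2), each of $su_\pm^3$ and $(1-s)v^3$ has the law of $(M^+)^{3/2}$. By (F3), this law is stochastically dominated by a constant plus an exponential variable of rate $\frac43$. Since $u_\pm$ is independent of $v$,

$$
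\mathbb P\big(su_\pm^3+(1-s)v^3>r\big)\le C(1+r)e^{-\frac43r},\qquad r\ge0 .
$$

Comparing with (4), we see that outside an event of $\mathbb P_a$-probability $O(a^6e^{-\frac43\sqrt a})$,

$$
su_\pm^3+(1-s)v^3\le a^3+\sqrt a\quad\text{for both signs}. \tag{7}
$$

Assume $U_a$ and (7). Choose $w$ with $X(w)+X'(w)>a^2$. Let $u=u_+$ if $w\ge0$, and $u=u_-$ otherwise. Then

$$
su^2+(1-s)v^2\ge a^2+2\theta|w|-\theta^2 .
$$

Apply the identity $r^3-a^3=\frac32a(r^2-a^2)+(r-a)^2(r+\frac a2)$ at $r=u$ and $r=v$, with weights $s$ and $1-s$. With (7), this gives

$$
\sqrt a\ \ge\ \tfrac32a\,(2\theta|w|-\theta^2)+\tfrac12a(1-s)(v-a)^2 .
$$

Since $a\theta^2=\sqrt a$, we get $w=O(a^{-1/4})$ and $v=a+O(a^{-1/4})$, with constants depending only on $s$. Finally, $X(w)>a^2-(1-s)v^2$, so

$$
h_s(w-sa)=X(w)+2aw-sa^2\ge(1-s)(a^2-v^2)+2aw\ge-C_sa^{3/4}.
$$

For large $a$, the point $z=w-sa$ has the required properties. ∎

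**Proposition 8.** *For $p_1,\dots,p_m\in\mathbb H$ and continuous increasing $\phi:\mathbb R^m\to[0,1]$,*

$$
\liminf_{a\to\infty}\mathbb E_a\,\phi\big((h(p_i))_i\big)\ge\mathbb E\,\phi\big((H(p_i))_i\big).
$$

*Proof.* Fix $R,\delta>0$, and fix $s\in(0,1)$ smaller than the times of all the $p_i$. For a deterministic $f\in C[-R,0]$, define

$$
\Psi_s(f)=\mathbb E\,\phi\Big(\big(\max_{-R\le y\le0}\{f(y)+\mathcal L(y,s;p_i)\}\big)_i\Big).
$$

This is increasing in $f$. By Lemma 4, $\mathbb E_a\phi((h(p_i))_i)\ge\mathbb E_a\Psi_s(h_s)$.

Take $a$ with $sa-1>R$. Let $\sigma$ be the leftmost point of $[-sa-1,-sa+1]$ where $h_s\ge-a^{4/5}$, or the right endpoint if there is none. Put

$$
V=\{h_s(\sigma)\ge-a^{4/5},\ h_s(0)\ge-\delta\}.
$$

Lemmas 3 and 7 give $\liminf_a\mathbb P_a(V)\ge\mathbb P(h_s(0)\ge-\delta)$.

Realize $h_s$ as the top curve of the ensemble in (F2), with the ensemble independent of $B$ and of the landscape after time $s$. Let $\mathcal F$ be generated by $\sigma$, the lower curves, $h_s$ outside $(\sigma,0)$, and the landscape after time $s$. Then $V\in\mathcal F$.

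Under $\mathbb P_a$ and given $\mathcal F$, the curve $h_s$ on $[\sigma,0]$ is a Brownian bridge conditioned on two events. It must stay above the second curve, and it must satisfy $\sup_y\{h_s(y)+\mathcal L(y,s;-a,1)\}>0$. Both events are increasing. By Lemma 3, the curve stochastically dominates the unconditioned bridge, which we may write as

$$
b(y)=B(y)+\frac y\sigma\big(h_s(\sigma)-B(\sigma)\big)+\Big(1-\frac y\sigma\Big)h_s(0),\qquad \sigma\le y\le0 .
$$

Since $B$ is independent of $\sigma$ and $|\sigma|\le sa+1$, the event $\{B(\sigma)\le a^{4/5}\}$ has probability tending to $1$. On its intersection with $V$, for large $a$,

$$
b\ge B-\frac{2Ra^{4/5}}{sa-1}-\delta\ge B-2\delta\quad\text{on }[-R,0].
$$

As $B$ is independent of $V$, we conclude that

$$
\liminf_{a\to\infty}\mathbb E_a\,\phi\big((h(p_i))_i\big)\ge\mathbb P(h_s(0)\ge-\delta)\ \mathbb E\,\Psi_s(B-2\delta).
$$

Let $s\downarrow0$, then $\delta\downarrow0$, then $R\uparrow\infty$. The first factor tends to $1$ because $h_s(0)$ has the law of $s^{1/3}h_1(0)$. The second tends to $\mathbb E\phi((H(p_i))_i)$, by continuity of $\mathcal L$ and bounded convergence. ∎

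## 5. The two bounds meet

The next lemma says that any prescribed point has a chance of being nearly optimal in (1).

**Lemma 9.** *Let $Y=\mathcal L(\cdot,t;0,T)$ with $t<T$. Let $f$ be a deterministic continuous function with $\sup(f+Y)<\infty$ almost surely. Then for every $x\in\mathbb R$ and $\delta>0$,*

$$
\mathbb P\big(\sup(f+Y)<f(x)+Y(x)+\delta\big)>0 .
$$

*Proof.* Let $Z=\sup(f+Y)$ and

$$
\psi(y)=Y(y)+(1-|y-x|)^+\big(Z-f(y)-Y(y)\big).
$$

Then $\psi$ is continuous, $\psi\ge Y$, and $\psi=Y$ outside $(x-1,x+1)$. Also $f+\psi\le Z$, with equality at $x$.

Resample $Y$ on $[x-1,x+1]$ according to (F2). The result $Y'$ has the same law as $Y$. The function $\psi$ lies strictly above the second curve, and the Brownian bridge has full support. So with positive probability $\sup|Y'-\psi|<\delta/2$. On that event, $\sup(f+Y')<f(x)+Y'(x)+\delta$. ∎

*Proof of Theorem 1(a).* Let $S\subset(0,\infty)$ be finite, and let $Q\subset\mathbb R$ be countable and dense. Every finite subset of $\mathbb H$ lies in such a set $Q\times S$.

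The space $[-\infty,\infty]^{Q\times S}$ is compact and metrizable. Let $\hat h$ be a limit in law of $h|_{Q\times S}$ under $\mathbb P_{a_n}$, for some sequence $a_n\to\infty$. It suffices to show that $\hat h$ has the law of $H|_{Q\times S}$.

Every continuous increasing function on this space is a uniform limit of such functions of finitely many coordinates. So Proposition 8 and (F6) give a coupling with $\hat h\ge H$ on $Q\times S$.

Fix $t\in S$ and $T>\max(t,1)$. Let $Y$ be a copy of $\mathcal L(\cdot,t;0,T)$ independent of everything else, and set

$$
Z=\sup_{y\in Q}\{H_t(y)+Y(y)\},\qquad \hat Z=\sup_{y\in Q}\{\hat h_t(y)+Y(y)\}.
$$

Then $Z\le\hat Z$, and $Z$ has the law of $H_T(0)$. The condition $\hat Z\le\beta$ is closed in $(\hat h,Y)$. The portmanteau theorem, Lemma 4 and Proposition 6 give, in turn,

$$
\begin{aligned}
\mathbb P(\hat Z\le\beta)&\ge\limsup_n\mathbb P_{a_n}\big(\sup(h_t+Y)\le\beta\big)\\
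&\ge\limsup_n\mathbb P_{a_n}(h_T(0)\le\beta)\\
&\ge\mathbb P(Z\le\beta).
\end{aligned}
$$

This holds for all $\beta$, so $\hat Z=Z$ almost surely. Hence, for each $x\in Q$, almost surely

$$
0\le\hat h_t(x)-H_t(x)\le Z-H_t(x)-Y(x).
$$

Condition on $(\hat h,H)$. The middle term is then a constant. By Lemma 9 with $f=H_t$, the right side is smaller than any given $\delta>0$ with positive probability. So the constant is $0$. Thus $\hat h=H$ on $Q\times S$ almost surely. ∎

## 6. Locally uniform convergence

*Proof of Theorem 1(b).* Fix a compact rectangle $K\subset\mathbb H$, and let

$$
m_n=\sup\{h(p)-h(q):p,q\in K,\ |p-q|\le1/n\}.
$$

By part (a) and the usual tightness criterion, it suffices to show that $\lim_n\limsup_a\mathbb P_a(m_n>3\delta)=0$ for every $\delta>0$.

For $p=(x,t)\in K$ and large $n$, put $p^\pm=\big(\lfloor nx\rfloor/n,\,(\lfloor nt\rfloor\pm2)/n\big)\in\mathbb H$. Let

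$$
\Delta_n=\inf_{p\in K}\min\{\mathcal L(p^-;p),\mathcal L(p;p^+)\}.
$$

By (3), $\Delta_n\to0$ almost surely under $\mathbb P$. By (1),

$$
h(p^-)+\Delta_n\le h(p)\le h(p^+)-\Delta_n .
$$

Therefore $m_n\le W_n(h)-2\Delta_n$, where

$$
W_n(h)=\max\{h(p^+)-h(q^-):p,q\in K,\ |p-q|\le1/n\}.
$$

The quantity $W_n(h)$ is a continuous function of finitely many values of $h$, and $\Delta_n$ is an increasing function of $\mathcal L$. So part (a) and Lemma 3 give

$$
\limsup_{a\to\infty}\mathbb P_a(m_n>3\delta)\le\mathbb P(W_n(H)\ge\delta)+\mathbb P(\Delta_n<-\delta).
$$

Both terms tend to $0$ as $n\to\infty$, the first because $H$ is continuous. ∎
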